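\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{convention}[equation]{Convention}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\Prj}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\MMb}{\overline{\mathcal{M}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\tensor}{\otimes}
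\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}
\title[Torsion and wild ramification]{Decompositions of (topological) modular forms: torsion and wild ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decompose the vector bundles on the compactified moduli stack of elliptic curves defined by $\Gamma_1(n)$, $\Gamma(n)$ and $\Gamma_0(n)$ into indecomposables, for every $n$ and at every prime not dividing $n$. Neither tameness nor liftability of weight one forms is assumed, and nothing is completed. At odd primes, and on the uncompactified stack at all primes, we treat arbitrary finite \'etale covers.

All these decompositions lift to topological modular forms. In particular, the splitting conjecture of Meier and Ozornova is true for $TMF_0(n)$, as is its expected analogue at the prime $2$. It is false for $Tmf_0(n)$, and we determine the levels where it fails.
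\end{abstract}
\maketitle

\section{Introduction}
Modular forms with level structure form a module over the modular forms of level one, and this module is governed by a vector bundle on the moduli stack of elliptic curves. We determine this bundle locally at every prime not dividing the level.

Fix a prime $l$. Let $\MM\subset\MMb$ be the moduli stack of elliptic curves over $\Z_{(l)}$ and its compactification. We write $V(i)=V\tensor\omega^i$, where $\omega$ is the Hodge bundle. By a \emph{modular curve} we mean the normalization $g\colon X\to\MMb$ of $\MMb$ in a connected finite \'etale cover of $\MM$, and we set $\EE_X=g_*\OO_X$. The \emph{classical} modular curves are $\MMb_1(n)$, $\MMb(n)$ and $\MMb_0(n)$ for $n\geq2$ prime to $l$. A stack is \emph{tame} if the orders of its automorphism groups are invertible at the respective points, and \emph{wild} otherwise.

Let $f\colon\MMb'\to\MMb$ be $\MMb_1(3)$ for $l=2$, $\MMb_1(2)$ for $l=3$, and $\MMb$ for $l>3$. It is a weighted projective line $\mathcal P(a,b)$ with $(a,b)=(1,3)$, $(2,4)$ and $(4,6)$, respectively. Put
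\[s=a+b,\qquad P=f_*\OO_{\MMb'}.\]

Meier \cite[Theorem 1.1]{Mei16} showed for classical $X$ that $\EE_X$ is a sum of twists of $P$ under two hypotheses: a condition on the level that makes $X$ tame, and the absence of torsion in $H^1(X;\omega)$. Without the second he obtained a splitting on the $l$-completion of $\MM$. These results and their analogues for topological modular forms were developed in \cite{Mei22a,Mei22b}, where the torsion hypothesis is shown to be necessary for a splitting of this shape. Among the wild cases, \cite{Mei22b} treats $\Gamma_0(n)$ at $l=2$ when $4\nmid\varphi(n)$, either after completion or under a vanishing hypothesis. Meier and Ozornova \cite{MO20} treat $\Gamma_0(7)$ at $l=3$. They conjecture for all $n$ that
\begin{itemize}
\item[(A)] $TMF_0(n)_{(3)}$ is a sum of shifts of $TMF_{(3)}$ and $TMF_1(2)_{(3)}$;
\item[(B)] $Tmf_0(n)_{(3)}$ is a sum of invertible modules and shifts of $Tmf_1(2)_{(3)}$ if $H^1(\MMb_0(n);\omega)$ has no $3$-torsion.
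\end{itemize}
At $l=2$ they expect a splitting into shifts of $TMF_1(3)$, $TMF_0(3)$ and $TMF_0(5)$.

To remove the hypotheses we need some further bundles. Let $\delta$ be a generator of $H^1(\MMb';\omega^{-s})\cong\Z_{(l)}$.
\begin{itemize}
\item For $e\geq1$, let $0\to P(-s-1)\to K_e\to P(-1)\to0$ be the pushforward of the extension on $\MMb'$ with class $l^e\delta$.
\item For $l=3$, let $0\to P(-6)\to U\to\OO\to0$ be the extension with class $\delta$.
\item For $l=2$, let $F=\EE_{\MMb_0(5)}$, and let $F'\subset F$ be the ideal of one of the two cusps. Let $P(-i)^+\subset P(-i)$ be the rank $4$ subbundle fixed by the automorphism $-1$ of the universal curve. Thus $P^+=\EE_{\MMb_0(3)}$.
\end{itemize}
We write $d$ for the index of $\Gamma_0(n)$ in $SL_2(\Z)$, and $\varepsilon_2,\varepsilon_3$ for its numbers of elliptic points of order $2$ and $3$.

\begin{thm}\label{thm:compact}
Let $X$ be a modular curve, classical if $l=2$. Then $\EE_X$ decomposes into indecomposables as follows.
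\begin{enumerate}
\item If $X$ is tame and $H^1(X;\omega)$ has torsion subgroup $\bigoplus_{\nu=1}^{\tau}\Z/l^{e_\nu}$, then
\[\EE_X\cong\bigoplus_{i=0}^{s+1}P(-i)^{\oplus k_i}\oplus\bigoplus_{\nu=1}^{\tau}K_{e_\nu}.\]
\item If $l=3$ and $X$ is wild, then $\EE_X$ is a sum of copies of $\OO$, $\omega^{-3}$, $\omega^{-6}$, $\omega^{-9}$, $U$ and the bundles in (1). The curve $X=\MMb_0(n)$ is wild exactly if $m=\varepsilon_3/2$ is positive, and then
\[\EE_X\cong\OO\oplus(\omega^{-6})^{\oplus m}\oplus U^{\oplus(m-1)}\oplus\bigoplus_{i=2,4,6}P(-i)^{\oplus k_i}.\]
\item If $l=2$, $X=\MMb_0(n)$ and $m=\varepsilon_2/2$, then
\[\EE_X\cong\bigoplus_{i=1}^5\big(P(-i)^+\big)^{\oplus k_i}\oplus
\begin{cases}P^+&\text{if }m=0,\\ F\oplus (F')^{\oplus(m-1)}&\text{if }m>0.\end{cases}\]
\end{enumerate}
\end{thm}

The three cases are exhaustive, and the $k_i$ are computed in Section \ref{sec:computing}. We do not treat non-classical curves at $l=2$ on $\MMb$. On $\MM$ this restriction disappears as well.

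\begin{thm}\label{thm:open}
For every modular curve $X$, the restriction of $\EE_X$ to $\MM$ is a sum of bundles of the form
\begin{itemize}
\item $P(i)$, $P^+(4i)$, $F$ and $\omega^{4i}$ for $l=2$,
\item $P(i)$ and $\omega^{3i}$ for $l=3$,
\item $\omega^i$ for $l>3$.
\end{itemize}
For $l\leq3$ it depends only on the action of the automorphism group of the supersingular curve on the fiber of $g$.
\end{thm}

We now turn to topology. Evaluating the sheaf $\OO^{top}$ of Goerss--Hopkins--Miller \cite{TMF} and Hill--Lawson \cite{HL16} on $X$ and on its interior gives spectra $Tmf(X)$ and $TMF(X)$. From here on all spectra are localized at $l$.

\begin{thm}\label{thm:top}
\begin{enumerate}
\item For every modular curve $X$, the $TMF$-module $TMF(X)$ is a sum of modules of the form
\begin{itemize}
\item $\Sigma^{2i}TMF_1(3)$, $\Sigma^{16i}TMF_0(3)$, $TMF_0(5)$ and $\Sigma^{64i}TMF$ for $l=2$,
\item $\Sigma^{2i}TMF_1(2)$ and $\Sigma^{18i}TMF$ for $l=3$,
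\item $\Sigma^{2i}TMF$ for $l>3$.
\end{itemize}
\item Each decomposition $\EE_X\cong\bigoplus V_\nu$ of Theorem \ref{thm:compact} lifts to an equivalence of $Tmf$-modules $Tmf(X)\simeq\bigoplus V_\nu^{top}$, where $V^{top}$ depends only on $V$.
\end{enumerate}
\end{thm}

The case $l>3$ of Theorems \ref{thm:open} and \ref{thm:top}(1) is included for completeness; compare \cite{MeiRF}.

\begin{cor}\label{cor:conj}
Let $n\geq2$ be prime to $l$.
\begin{enumerate}
\item For $l=3$ and $u=(d-3\varepsilon_2-\varepsilon_3)/6$, we have
\[TMF_0(n)\simeq(TMF\oplus\Sigma^{36}TMF)^{\oplus\varepsilon_3/2}\oplus TMF_1(2)^{\oplus(\varepsilon_2+u)}\oplus\Sigma^4TMF_1(2)^{\oplus u}.\]
In particular, \textup{(A)} is true.
\item For $l=2$ and $u=(d-3\varepsilon_2-4\varepsilon_3)/12$, we have
\[TMF_0(n)\simeq TMF_0(5)^{\oplus\varepsilon_2/2}\oplus TMF_0(3)^{\oplus\varepsilon_3}\oplus\bigoplus_{i=0}^2\Sigma^{16i}TMF_0(3)^{\oplus u}.\]
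\item Statement \textup{(B)} fails if and only if $n$ has at least two distinct prime factors and all its prime factors are $1$ modulo $3$. The smallest such $n$ is $91$.
\end{enumerate}
\end{cor}

The proof of Theorem \ref{thm:compact} rests on a numerical observation. Modulo $l$, the bundle $f^*\EE_X$ is a sum of line bundles $\OO(-i)$ with $0\leq i\leq11$. This range is just narrow enough for splittings at the supersingular point to extend globally. The use of weighted projective lines, of the Krull--Schmidt theorem modulo $l$ and of a lift of the Hasse invariant is taken from \cite{Mei16}. Working modulo maps that factor through projectives is a standard device of modular representation theory.

Section \ref{sec:background} collects background and Section \ref{sec:bundles} proves general splitting criteria. Theorems \ref{thm:compact} and \ref{thm:open} are proved in Section \ref{sec:existence}, and Section \ref{sec:computing} computes multiplicities. Section \ref{sec:tmf} contains the topology.

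\subsection*{Conventions}
Quotients by group actions are stack quotients. We write $V^\vee$ for the dual of $V$, $V/l$ for its reduction, and $h^0$ for $\dim_{\F_l}H^0$. A sheaf on $\MMb$ is \emph{even} if the automorphism $-1$ acts trivially on it. Pullbacks of $\omega$ are again called $\omega$.

\section{Background on modular curves}\label{sec:background}
\subsection{Basics}
The following facts can be found in \cite[Sections 2, 3.1 and 4.1]{Mei16}. The stacks $\MMb'$, $\MMb_1(n)$ and $\MMb(n)$ are tame, and $f^*\omega=\OO(1)$. The stack $\MMb'$ has cohomological dimension $1$ and dualizing sheaf $\OO(-s)$, and $H^1(\MMb';\OO(i))=0$ for $i>-s$. Every vector bundle on $\MMb'_{\F_l}$ is a sum of line bundles $\OO(i)$. On a proper stack over a field, indecomposable coherent sheaves have local endomorphism rings and the Krull--Schmidt theorem holds.

By \cite[Section 4]{Mat16}, $P$ has a filtration by subbundles that starts with $\OO$ and has quotients $\omega^{-c}$. Here $c=0,2,4$ for $l=3$, and $c=0,1,2,3,3,4,5,6$ for $l=2$. For $l=2$ the second step $P^{\leq1}$ is spanned, in Weierstra{\ss} coordinates, by $1$ and the slope $\sigma$ of the tangent at the point of order $3$. The automorphism $-1$ sends $\sigma$ to $-\sigma-a_1$. The extension $P^{\leq1}$ is classified by an element of $H^1(\MMb;\omega)=\Z/2\cdot\eta$. The class $\eta$ is the Bockstein of the Hasse invariant $a_1$, and it vanishes on $\MMb_1(n)$ and $\MMb(n)$ \cite[Proposition 3.16]{Mei16}, \cite[Appendix B]{Mei22a}.

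Let $X$ be a modular curve and $C$ its reduced divisor of cusps. By Abhyankar's lemma \cite[XIII.5]{SGA1}, the map $g$ is \'etale locally at a cusp of the form $q\mapsto q^e$ with $e$ prime to $l$. So $X$ is smooth and proper over $\Z_{(l)}$, and $g$ is finite, flat and log-\'etale. The ring $R_X=H^0(X;\OO)$ is finite \'etale over $\Z_{(l)}$, and its formation commutes with base change. As $\Delta$ has a simple zero at the cusp of $\MMb$, duality for $g$ gives
\begin{equation}\label{eq:dualX}
(g_*L)^\vee\cong g_*\big(L^\vee\tensor\omega^{12}\tensor\OO(-C)\big)
\end{equation}
for every line bundle $L$ on $X$.

\begin{convention}
In cases (1) and (2) of Theorem \ref{thm:compact} we put $\cS=\MMb$. In case (3), the \emph{rigidified case}, $\cS$ is the rigidification of $\MMb$ along $\{\pm1\}$. Vector bundles on $\cS$ are then the same as even bundles on $\MMb$, and $\omega/2$ is one of them. Cohomology and $\Ext$ are computed on $\cS$.

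Let $\phi\colon\MMb'\to\cS$ be the map induced by $f$, and put $P_i=\phi_*\OO(-i)$. Thus $P_i=P(-i)$, except in the rigidified case, where $P_i=P(-i)^+$.
\end{convention}

The map $\phi$ is finite and flat; in the rigidified case it is the rigidification of $\MMb_0(3)\to\MMb$. Since $\Omega^1_{\cS}=\omega^{-10}$, we have
\begin{equation}\label{eq:dualP}
P_i^\vee\cong\phi_*\OO(i+10-s).
\end{equation}
As $\cS$ is proper, a map of bundles is an isomorphism, or the inclusion of a subbundle, as soon as it is one modulo $l$.

\subsection{Local structure}
Let $\pi\colon\cS\to\Prj^1$ be the coarse moduli map. For a geometric point $x$, let $A$ be the strict henselization of $\cS$ at $x$ and $G=\Aut(x)$. Then $A^G$ is the strict henselization of $\Prj^1$, and over it $\cS$ becomes $(\Spec A)/G$. A bundle $V$ gives a module $V_A$ over the twisted group ring $A\rtimes G$. These modules satisfy the Krull--Schmidt theorem because $A^G$ is henselian.

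We call $V$ \emph{projective at $x$} if its fiber at $x$ is a projective representation of $G$, and \emph{locally projective} if this holds for all $x$. These properties pass to summands, to duals and to tensor products with arbitrary bundles.

\begin{lemma}\label{lem:proj}
If $V$ is projective at $x$, then $V_A$ is projective over $A\rtimes G$ and $H^i(G;V_A)=0$ for $i>0$. The bundles $P_i$ are locally projective, and so is $\EE_X$ for $X$ tame.
\end{lemma}
\begin{proof}
By Higman's criterion, a representation is projective exactly if its identity is the $G$-trace of a linear endomorphism. Lift such an endomorphism of the fiber to $V_A$. Its trace is an automorphism, so $V_A$ is a summand of an induced module. This gives the first claim.

Now consider a finite flat map from a tame stack, and a point $x$ of characteristic $l$. A Sylow $l$-subgroup of $G$ acts freely on the fiber, so the fiber carries a function of trace $1$. Higman's criterion applies to multiplication by this function.
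\end{proof}

From now on $x$ is a supersingular point in characteristic $l$. For $l>3$ every bundle is locally projective. For $l\leq3$ the point $x$ is unique, and the corresponding curve $E$ has automorphism group $SL_2(\F_3)$ for $l=2$ and $C_3\rtimes C_4$ for $l=3$. We have $G=\Aut(E)$, except that $G=A_4$ in the rigidified case. For $l=3$ and in the rigidified case, $\cS$ is tame away from $x$.

Let $\Sigma_X$ be the fiber of $g$ over $E$. As $g$ is \'etale there, $(\EE_X)_A=A[\Sigma_X]$ is the module of $A$-valued functions on $\Sigma_X$. Put $q=3$ for $l=2$ and $q=4$ for $l=3$. A $q$-th root of $\Delta$ generates $\omega_A^{12/q}$, so
\begin{equation}\label{eq:chi}
\omega_A^{12i/q}\cong A\tensor\chi^i
\end{equation}
for a character $\chi\colon G\to\mu_q(A)$. The action on the invariant differential of $E$ shows that $\chi$ is surjective.

The wild orbits in the next lemma are also counted in \cite[Theorem 4.13]{KZB25}.

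\begin{lemma}\label{lem:orbits}
Let $l\leq3$ and $X=\MMb_0(n)$. The stabilizers of $\Aut(E)$ on $\Sigma_X$ are cyclic of order $2$, $4$ or $6$. The numbers of orbits with stabilizer $C_4$ and $C_6$ are $\varepsilon_2/2$ and $\varepsilon_3$ for $l=2$, and $\varepsilon_2$ and $\varepsilon_3/2$ for $l=3$.
\end{lemma}
\begin{proof}
A stabilizer contains $-1$, and its commutator subgroup fixes a point of order $n$. If it were nonabelian, its commutator subgroup would contain an element $z$ of order $l$. This is impossible because $\deg(z-1)$ is a power of $l$. So the stabilizer is as claimed.

If $z$ has order $4$ or $3$, then $E[n]$ is free of rank one over $\Z[z]/n$, as in characteristic zero. So $z$ has $\varepsilon_2$ or $\varepsilon_3$ fixed points, respectively. Finally, the indices of $C_4$ and $C_6$ in their normalizers are $2$ and $1$ for $l=2$, and $1$ and $2$ for $l=3$.
\end{proof}

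\subsection{Weights}
\begin{defi}
Let $V$ be a vector bundle on $\cS$ or $\cS_{\F_l}$. Its \emph{weights} are the integers $i_\nu$ with $\phi^*V/l\cong\bigoplus_\nu\OO(-i_\nu)$.
\end{defi}

Weights add under tensor products and change sign under duals. If two bundles have their weights in an interval, then so does every extension of one by the other.

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item All weights of $V$ are at least $i$ if and only if $h^0(V(i')/l)=0$ for all $i'<i$. In this case $i$ occurs $h^0(V(i)/l)$ times.
\item Let $l=2$, and let $V$ be even with nonnegative weights. Then the weight $1$ occurs $h^0(V(1)/2)-h^0(V/2)$ times.
\end{enumerate}
\end{lemma}
\begin{proof}
We work on $\MMb_{\F_l}$, where $H^0(V(i))\subset H^0(V\tensor P(i))=H^0(f^*V(i))$. By the filtration of $P$, equality holds if $V(i')$ has no sections for $i'<i$. This gives (1).

In (2) the filtration shows that every section of $V\tensor P(1)$ lies in $V\tensor P^{\leq1}(1)$. Write it locally as $v_0+v_1\sigma$. Global sections are invariant under $-1$, so $a_1v_1=0$ and hence $v_1=0$. Thus $h^0(V(1))=h^0(f^*V(1))$, which is the number of weights equal to $0$ or $1$.
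\end{proof}

\begin{lemma}\label{lem:examples}
\begin{enumerate}
\item The weights of $P_i$ lie in $[i,i+10-s]$, and both endpoints occur exactly once. The bundle $P_i/l$ is indecomposable.
\item The map $R_X\tensor\OO\to\EE_X$ is the inclusion of a subbundle, and the quotient has weights in $[1,11]$.
\item In the rigidified case, $P_0/\OO$, $F/\OO$ and $F'$ have weights in $[2,10]$. The bundles $F/2$ and $F'/2$ are indecomposable.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply Lemma \ref{lem:weights} to $P_i$ and, using \eqref{eq:dualP}, to its dual. The fiber at $x$ is projective, and its dimension is the order of a Sylow $l$-subgroup of $G$. So it is indecomposable.

(2) Every component of $X_{\F_l}$ contains a cusp, and $\omega$ has positive degree on it. So $\omega^i$ has no sections for $i<0$, and $\omega^i\tensor\OO(-C)$ has none for $i\leq0$. By \eqref{eq:dualX}, the weights of $\EE_X$ lie in $[0,11]$. By Lemma \ref{lem:weights}, the weight $0$ summands of $\phi^*\EE_X/l$ are spanned by $R_X/l$.

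(3) Let $z$ be a section of $\omega$ on $\MMb_0(p)_{\F_2}$, where $p=3$ or $5$. The function $z/a_1$ has at most a simple pole at the unique supersingular point and no other pole. It descends to the coarse curve, over which the stack is ramified at that point. So it is constant. Hence $a_1$, which vanishes at no cusp, is the only nonzero form of weight one. The claims on weights now follow from Lemma \ref{lem:weights} and \eqref{eq:dualX}.

The fiber of $F$ and of $F'$ at $x$ is $\Fb_2[A_4/C_2]$. Over the Klein four-group it is a sum of three nonisomorphic indecomposables, which $A_4$ permutes transitively. So it is indecomposable.
\end{proof}

\section{Vector bundles with bounded weights}\label{sec:bundles}
This section passes from the point $x$ to all of $\cS$. Everything rests on the following lemma.

\begin{lemma}\label{lem:key}
Let $V$ be a bundle on $\cS$ or $\cS_{\F_l}$ that is projective away from $x$ and has weights at most $9$.
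\begin{enumerate}
\item The map $H^1(V)\to H^1(G;V_A)$ is injective. In particular, $H^1(V)=0$ if $V$ is locally projective.
\item The $A^G$-module $V_A^G$ is generated by global sections and by the image of $(V\tensor P_0^\vee)_A^G$ under the dual of the unit $\OO\to P_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:dualP} we have $H^1(V\tensor P_0^\vee)=H^1(\MMb';\phi^*V(10-s))$. This group vanishes modulo $l$ by the bound on the weights, so it vanishes. Hence $H^1(\Prj^1;\pi_*(V\tensor P_0^\vee))=0$.

Let $\mathcal I$ and $\mathcal Q$ be the image and cokernel of $\pi_*(V\tensor P_0^\vee)\to\pi_*V$. As $\Prj^1$ has cohomological dimension one, $H^1(\mathcal I)=0$. By Lemma \ref{lem:proj}, the sheaves $\mathcal Q$ and $R^1\pi_*V$ are supported at the closed point $\pi(x)$. Therefore $H^0(V)\to H^0(\mathcal Q)$ is surjective and $H^1(\pi_*V)=0$. The first fact gives (2). The second gives (1) by the Leray spectral sequence.
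\end{proof}

\begin{prop}\label{prop:projective}
Let $N$ be a locally projective bundle with weights in $[1,11]$.
\begin{enumerate}
\item If $N$ is a bundle on $\cS_{\F_l}$, it is a sum of bundles $P_i/l$ with $1\leq i\leq s+1$.
\item If $N$ is a bundle on $\cS$, it is a sum of bundles $P_i$ with $1\leq i\leq s+1$ and of bundles $K_e$. In the rigidified case only the $P_i$ occur.
\end{enumerate}
Moreover, each $K_e$ is indecomposable.
\end{prop}
\begin{proof}
(1) The bundle $\sHom(N\tensor(P_0/\OO),N)$ is locally projective with weights at most $11-2=9$. By Lemma \ref{lem:key}, the inclusion $N\to N\tensor P_0=\phi_*\phi^*N$ splits. The target is a sum of indecomposables $P_i/l$, hence so is $N$. The range of $i$ follows from Lemma \ref{lem:examples}.

(2) We have $\Ext^1(P_i,P_{i'})=H^1(\MMb';(\phi^*P_i)^\vee(-i'))$, and this group commutes with reduction modulo $l$. By Lemma \ref{lem:examples}, it vanishes for $i'-i<s$ and is cyclic for $i'-i=s$. In the latter case $\phi_*\delta$ is a generator. Indeed, the extension of $\OO$ by $\OO(-s)$ with class $\delta$ has no sections modulo $l$, so its pushforward does not split modulo $l$.

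Write $N/l=\bigoplus(P_i/l)^{\oplus n_i}$ and put $N'=\bigoplus_{i\geq2}P_i^{\oplus n_i}$. Since $\Ext^1(N'/l,N/l)=0$ on $\cS_{\F_l}$, the finitely generated group $\Ext^1(N',N)$ vanishes. So the inclusion $N'/l\to N/l$ lifts to a subbundle $N'\subset N$. In the same way $N/N'\cong P_1^{\oplus n_1}$. The resulting extension is classified by an $n_{s+1}\times n_1$ matrix with entries in $\Z_{(l)}\cdot\phi_*\delta$. The entries are divisible by $l$, because the extension splits modulo $l$. If $\cS=\MMb$, the Smith normal form gives the decomposition.

In the rigidified case it suffices to show that $2$ kills $\Ext^1(P_1,P_5)$. As $P_1=P(-1)^+$ is a subbundle of $P(-1)$, this group is a quotient of
\[T=\Ext^1_{\MMb'}(f^*P(-1),\OO(-5)).\]
Let $\iota$ be the involution of $P$ that negates the point of order $3$. It fixes the unit. Restriction to the unit is injective on $T$, because $P/\OO$ has positive weights. So $\iota$ acts trivially on $T$. But it acts by $-1$ on $P(-1)^+$, and hence on the quotient of $T$ in question.

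Finally, let $\cS=\MMb$. If $K_e$ were decomposable, it would be a sum of two bundles $P_i$ by what we have just proved. This is impossible, since $H^1(K_e(1))=\Z/l^e$ while $H^1(P_i(1))$ is torsionfree.
\end{proof}

\begin{prop}\label{prop:splitoff}
Assume that $\cS$ is tame away from $x$. Let $V$ and $N$ be bundles on $\cS$ with weights in $[2,10]$ and $[1,11]$, respectively, and let $V/l$ be indecomposable. Suppose that $V_A$ is the sum of a projective module and a nonprojective module that is a summand of $N_A$. Then $V$ is a summand of $N$.
\end{prop}
\begin{proof}
There are equivariant maps $\alpha\colon V_A\to N_A$ and $\beta\colon N_A\to V_A$ such that $\beta\alpha-\mathrm{id}$ factors through a projective. Both $\sHom(V,N)$ and $\sHom(N,V)$ have weights at most $9$. By Lemma \ref{lem:key}, $\alpha$ and $\beta$ are $A^G$-linear combinations of global maps $\alpha_i$ and $\beta_j$, up to maps factoring through projectives. On the fiber of $V$ at $x$, the identity is therefore an $\Fb_l$-linear combination of the $\beta_j\alpha_i$ plus a map factoring through a projective representation.

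If all $\beta_j\alpha_i$ reduced into the radical of $\End(V/l)$, this combination would be nilpotent, and the fiber would be projective. This contradicts Lemma \ref{lem:proj}. As $\End(V/l)$ is local, some $\beta_j\alpha_i$ is an automorphism.
\end{proof}

The proposition does not apply to $V=\OO$, which has weight $0$. The bundle $U$ serves as a substitute.

\begin{lemma}\label{lem:U}
Let $l=3$. Then $U_A\cong A\oplus P(-6)_A$, the weights of $U$ lie in $[2,10]$, and $U/3$ is indecomposable.
\end{lemma}
\begin{proof}
The extension splits over $A$ by Lemma \ref{lem:proj}. The weights of $U$ are even, lie in $[0,10]$ and have sum $0+6+8+10=24$. The weight $0$ does not occur, because $\delta\neq0$ modulo $3$ gives $h^0(U/3)=0$.

Suppose that $U/3$ decomposes. Then it is the sum of a line bundle $L$ with trivial fiber at $x$ and a locally projective bundle of rank $3$. By Proposition \ref{prop:projective} the latter is some $P_i/3$, so the weight of $L$ is $24-(3i+6)$. This is divisible by $3$. It is also divisible by $4$, since the point of $\mathcal P(2,4)$ over $x$ has automorphism group $\mu_4$. But $[2,10]$ contains no multiple of $12$.
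\end{proof}

\section{The existence of decompositions}\label{sec:existence}
\subsection{Working compactified}
Let $X$ be as in Theorem \ref{thm:compact}. We begin with the summand containing the constants. Put $B=\OO$ in case (2), $B=F$ in case (3) with $m>0$, and $B=P_0$ otherwise. If $B=P_0$, then $\EE_X$ is locally projective by Lemmas \ref{lem:proj} and \ref{lem:orbits}.

\begin{prop}\label{prop:unit}
We have $\EE_X\cong(R_X\tensor B)\oplus N$, where $N$ has weights in $[1,11]$.
\end{prop}
\begin{proof}
It suffices to find maps $\alpha\colon R_X\tensor B\to\EE_X$ and $\beta\colon\EE_X\to R_X\tensor B$ that are the identity on $R_X\tensor\OO$. Indeed, $\End(B/l)$ is local, so its radical is the kernel of its action on $H^0(B/l)=\F_l$. Hence $\beta\alpha$ is an automorphism. The weights of the complement are given by Lemma \ref{lem:examples}.

For $\alpha$ it is enough to extend $\OO\to\EE_X$ to $B$. So the obstructions to $\alpha$ and $\beta$ lie in $H^1$ of the bundles
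\[\sHom(B/\OO,\EE_X)\quad\text{and}\quad\sHom\big(\EE_X/(R_X\tensor\OO),R_X\tensor B\big).\]
By Lemma \ref{lem:examples} these have weights at most $9$, with one exception: the first bundle in case (1) with $l=2$. There the unit extends to $P^{\leq1}$, because $g^*\eta=0$. We may therefore replace $B/\OO$ by $P/P^{\leq1}$, whose weights are at least $2$.

If $B=P_0$, these bundles are locally projective and the obstructions vanish by Lemma \ref{lem:key}. In the other cases the same lemma reduces us to constructing $\alpha$ and $\beta$ over $A$. For finite $G$-sets $\Sigma$ and $\Sigma'$, an equivariant map $A[\Sigma]\to A[\Sigma']$ preserving the function $1$ exists if every stabilizer of $\Sigma'$ has an orbit of length prime to $l$ on $\Sigma$: one averages over such orbits.

Let $B=F$. Both $\Sigma_X$ and $A_4/C_2$ have only stabilizers of order $2$ or of odd order, and every involution has a fixed point on both. So the maps exist in both directions.

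In case (2) only $\beta$ is needed. It exists if $C_3$ has a fixed point in the part of $\Sigma_X$ belonging to each geometric component of $X$. The curve $E$ with its $C_3$-action is a reduction of the curve with $j=0$ in characteristic zero. So the condition says that every component of $X_{\overline\Q}$ has a point with an automorphism of order $3$. This holds for one component because $X$ is wild, and the components are Galois conjugate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Let $N$ be as in Proposition \ref{prop:unit}.

(1) Proposition \ref{prop:projective} applies to $N$. The $e_\nu$ are as stated because $H^1(K_e(1))=\Z/l^e$ and $H^1(P_i(1))$ is torsionfree.

(2) The module $A[G/H]$ is projective if $3\nmid|H|$. Otherwise it is a sum of modules $\omega_A^{-3i}$ with $0\leq i\leq3$, by \eqref{eq:chi}. By Proposition \ref{prop:splitoff} and Lemma \ref{lem:U}, we can split off from $N$ one copy of $U$, $\omega^{-3}$, $\omega^{-6}$ or $\omega^{-9}$ for each nonprojective indecomposable summand of $N_A$. The rest is locally projective, and Proposition \ref{prop:projective} applies.

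For $X=\MMb_0(n)$, Lemma \ref{lem:orbits} shows that the nonprojective part of $(\EE_X)_A$ is $(A\oplus\omega_A^{-6})^{\oplus m}$. One copy of $A$ is accounted for by $B$. As $\EE_X$ and $P$ are even, neither $K_e$ nor an odd twist of $P$ can occur.

(3) If $m>0$, then $N_A$ is the sum of $F_A^{\oplus(m-1)}$ and a projective, by Lemma \ref{lem:orbits}. Since $F'_A=F_A$, Proposition \ref{prop:splitoff} and Lemma \ref{lem:examples} split off $m-1$ copies of $F'$. For every $m$, Proposition \ref{prop:projective} applies to what remains.

Indecomposability was shown in Lemmas \ref{lem:examples} and \ref{lem:U} and Proposition \ref{prop:projective}.
\end{proof}

\subsection{Working uncompactified}
We now prove Theorem \ref{thm:open}. On $\MM$ the class $\delta$ vanishes, so the extensions $K_e$ and $U$ split. For odd $l$ the decomposition therefore follows from Theorem \ref{thm:compact}. For $l=3$, the bundles $\omega^{3i}$ and $P(i)$ on $\MM$ depend only on $i$ modulo $4$. Their fibers at $x$ are the four simple and the four indecomposable projective representations of $G$. So the multiplicities are those of $\Fb_3[\Sigma_X]$.

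For the rest of this subsection let $l=2$, $G=SL_2(\F_3)$ and $V=\EE_X|_{\MM}$. The fibers of $\MM$, $\MM_0(5)$, $\MM_0(3)$ and $\MM_1(3)$ over $E$ are the orbits with stabilizers $G$, $C_4$, $C_6$ and $C_3$. Up to conjugacy the only other subgroups are $Q_8$, $C_2$ and $1$, which are the kernels of $\chi$ on $G$, $C_6$ and $C_3$. By \eqref{eq:chi}, the $G$-set $\Sigma_X$ thus determines a sum $W$ of bundles from the list in Theorem \ref{thm:open} with $W_A\cong V_A$. We will show that $W\cong V$.

There is a global map $u\colon W\to V$ that is an isomorphism at $x$, by the Noether--Deuring argument. Namely, $W$ and $V$ become isomorphic over an unramified extension of $\Z_2[[j]]$ of some finite degree $e$. Hence $W^{\oplus e}\cong V^{\oplus e}$ over $\Z_2[[j]]$, and so $W\cong V$ there by Krull--Schmidt. Now approximate such an isomorphism modulo $(2,j)$.

As $X$ is connected, $-1$ acts on $\Sigma_X$ either trivially or freely. In the first case put $Z=\Z_{(2)}$; the summands of $W$ are then of the form $T(4i)$ with $T=\OO$, $F$ or $P^+$. In the second case put $Z=\Z_{(2)}[C_2]$, acting through $-1$; then only $T=P$ occurs. Let $\mathfrak n$ be the maximal ideal of $Z$, and set
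\[R=Z[j],\qquad R'=R_{(\mathfrak n,j)},\qquad D=j(j-1728),\qquad R_T=Z\tensor H^0(\MM;T).\]
The rings $R/D^\nu=R'/D^\nu$ are local.

Finitely generated projective $R$-modules are free. For $\Z_{(2)}[j]$ this is Seshadri's theorem \cite{Ses58}. For $Z=\Z_{(2)}\times_{\F_2}\Z_{(2)}$ it then follows by Milnor patching \cite[\S2]{Mil71}, since invertible matrices over $\F_2[j]$ are products of elementary ones. In particular, the finite flat $R$-algebras $R_T$ are free. For $T=P^+$ or $P$ we have
\begin{equation}\label{eq:haupt}
R_T=Z[t^{\pm1}],\qquad jt=(t+27)(t+3)^3,\qquad\text{where } t=a_1^3/a_3-27.
\end{equation}

The locus $D\neq0$ in $\MM$ is $\Spec\Z_{(2)}[j,D^{-1}]\times BC_2$. So $V$ and $W$ restrict to projective $R[D^{-1}]$-modules, and a summand $T(4i)$ restricts to an invertible $R_T[D^{-1}]$-module. This invertible module is free. That is clear unless $T=P$. For $T=P$ it follows by Milnor patching, because the units of $\F_2[t^{\pm1},D^{-1}]$ are generated by the reductions of the units $t$ and $t+3$. Choosing generators, we obtain a lattice
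\[R^r\cong\bigoplus R_T\subset W[D^{-1}].\]

Let $\Lambda=\End(W)\tensor_RR'\subset\Mat_r(R'[D^{-1}])$. Choose $\nu\geq1$ with $D^\nu\Mat_r(R')\subset\Lambda$, and put $\Xi=\Lambda^\times\cap GL_r(R')$.

\begin{lemma}\label{lem:det}
The group $Z^\times\cdot\det(\Xi)$ surjects onto $(R/D^\nu)^\times$.
\end{lemma}
\begin{proof}
Fix a summand $T(4i)$ of $W$. Letting a unit of $R_T\tensor_RR'$ act on it shows that $\det(\Xi)$ contains all norms of units. This settles the case $T=\OO$.

Otherwise $R_T/\mathfrak n$ is the ring of functions on the smooth curve $Y_0(3)$ or $Y_0(5)$ over $\F_2$. This curve has a single geometric point over $j=0$, which defines a totally ramified extension of $\F_2((j))$. Over $\Fb_2$ this extension lies in a Galois extension with group $A_4$. So its abelian subextensions have odd degree. The norm group of a finite separable extension of local fields is that of its maximal abelian subextension \cite[XI.4]{Ser79}. Hence it contains the pro-$2$ group $\F_2[[j]]^\times$. This proves the lemma modulo $\mathfrak n$.

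If $T=F$, the automorphisms $y\mapsto y+c\Tr(y)$ with $c\in R'$ lie in $\Xi$. They have determinant $1+6c$, and we are done.

In the remaining cases \eqref{eq:haupt} gives $\Tr(t^{-1})=(j-756)/729$. Hence $R=Z+\Tr(R_T)+\mathfrak nR$. For $z\in\mathfrak n^e$ with $e\geq1$, we have $\Nm(1+zy)\equiv1+z\Tr(y)$ modulo $\mathfrak n^{e+1}$. By induction the lemma holds modulo every power of $\mathfrak n$.

It remains to reach every $y\in R/D^\nu$ that is $2$-adically close to $1$. After dividing by a constant we may assume $y(1728)=1$. Rationally, $R/D^\nu$ is a product $R_0\times R_1$ of rings supported at $j=0$ and $j=1728$. Write $y=(y_0,y_1)$, so that $y_1$ is unipotent. The simple root $t=-27$ splits off a factor $R_0$ from $R_T\tensor_RR_0$. Define $v\in(R_T/D^\nu)\tensor\Q$ to be $y_0$ on this factor, $1$ on the other factor over $R_0$, and the unipotent fourth root of $y_1$ over $R_1$. Then $\Nm(v)=y$. The element $v$ depends $2$-adically continuously on $y$ and equals $1$ for $y=1$. So it lies in $1+2(R_T/D^\nu)$ when $y$ is close enough to $1$.
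\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:open}]
The map $u$ is an isomorphism in a neighborhood of $D=0$. Use it to glue $R^r$ on this neighborhood to $V[D^{-1}]$. The result is a projective, hence free, $R$-module. A basis gives an isomorphism $\psi\colon W[D^{-1}]\to V[D^{-1}]$ such that $\theta=\psi^{-1}u$ lies in $GL_r(R')$.

By Lemma \ref{lem:det} there is $\lambda\in\Xi$ such that $\det(\theta\lambda)$ is congruent modulo $D^\nu$ to an element of $Z^\times$. The group $SL_r(R/D^\nu)$ is generated by elementary matrices. So there is $\alpha\in GL_r(R)$ with
\[\kappa=\alpha^{-1}\theta\lambda\in1+D^\nu\Mat_r(R')\subset\Lambda^\times.\]
Then $\psi\alpha=u\lambda\kappa^{-1}$ is an isomorphism both over $R[D^{-1}]$ and over $R'$. It is therefore an isomorphism $W\to V$.
\end{proof}

\section{Computing the decompositions}\label{sec:computing}
Let $m_i$ be the rank of $H^0(X;\omega^i)$. For $X=\MMb_0(n)$, let $\gamma$ be the genus. Let $\overline m_1$ and $\overline s_1$ be the dimensions of the spaces of Katz modular forms and cusp forms of weight one on $\MMb_0(n)_{\F_2}$.

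\begin{prop}
The multiplicities in the three cases of Theorem \ref{thm:compact} are as follows.
\begin{enumerate}
\item $\sum k_iz^i=(1-z^a)(1-z^b)\sum m_iz^i-\tau(z^{a+1}+z^{b+1})$.
\item For $X=\MMb_0(n)$, we have $k_2=m_2$, $k_6=\gamma$ and $3(k_2+k_4+k_6)=d-5m+3$.
\item We have $k_1=\overline m_1-1$, $k_2=m_2-\overline m_1$, $k_4=\gamma-\overline s_1$ and $k_5=\overline s_1$. Finally, $k_3$ is determined by $4\sum k_i=d-\max(4,6m)$.
\end{enumerate}
\end{prop}
\begin{proof}
By the Koszul sequence, $K_e$ is rationally $P(-a-1)\oplus P(-b-1)$. So (1) follows by comparing Hilbert series. For (2) and (3), compare the ranks of $\EE_X$, $H^0(\EE_X(2))$ and $H^1(\EE_X)$ with those of the summands. In (3), also compare $h^0(\EE_X(1)/2)=\overline m_1$ and $h^0(\EE_X^\vee(-11)/2)=\overline s_1$.
\end{proof}

\begin{example}
For $n=91$ we have $d=112$, $\varepsilon_3=4$, $\gamma=7$ and $m_2=10$. At $l=3$ this gives
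\[\EE_{\MMb_0(91)}\cong\OO\oplus(\omega^{-6})^{\oplus2}\oplus U\oplus P(-2)^{\oplus10}\oplus P(-4)^{\oplus18}\oplus P(-6)^{\oplus7}.\]
For $n=7$ we get $\OO\oplus\omega^{-6}\oplus P(-2)\oplus P(-4)$ at $l=3$ and $P^+\oplus P(-3)^+$ at $l=2$, in agreement with \cite{MO20} and \cite{Mei22b}.
\end{example}

\section{Applications to topological modular forms}\label{sec:tmf}
In this section all cohomology is computed on $\MMb$ and stacks over it. By \cite{MM15}, global sections identify quasi-coherent $\OO^{top}$-modules on $\MM$ and $\MMb$ with modules over $TMF$ and $Tmf$, and the descent spectral sequences below have a horizontal vanishing line on some page.

A \emph{realization} of a bundle $V$ is a quasi-coherent $\OO^{top}$-module $\VV$ with $\pi_0\VV=V$ and $\pi_1\VV=0$. For example, $g_*\OO^{top}$ realizes $\EE_X$; see \cite{HL16} and \cite[Section 2]{Mei22b}. For realizations $\VV$ and $\WW$ of $V$ and $W$, there is a spectral sequence
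\begin{equation}\label{eq:dss}
H^p(\sHom(V,W)\tensor\omega^q)\Rightarrow\pi_{2q-p}\Hom(\VV,\WW).
\end{equation}
If $V$ is locally projective on $\MMb$, it is concentrated in $p\leq1$, so every map $V\to W$ is realized. In the wild cases there are differentials, and we have to show that they vanish on $\Hom(V,W)$.

\subsection{Realizing maps}
\begin{prop}\label{prop:edge}
For every finite \'etale cover $Y\to\MM$, the map $\pi_0\OO^{top}(Y)\to H^0(Y;\OO)$ is surjective.
\end{prop}
\begin{proof}
We may assume that $Y$ is connected and wild, as there is no higher cohomology in the tame case. Write $Y=\widetilde Y/H$, where $\widetilde Y\to\MM$ is a connected Galois cover by an affine scheme. Using the transfer, we may replace $H$ by a Sylow $l$-subgroup. For $l=3$ put $H_0=1$. For $l=2$, the group $H$ contains the central deck transformation given by $-1$; let $H_0$ be the subgroup it generates. We prove the claim for $\widetilde Y/H_0$ and then ascend a composition series of $H/H_0$.

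For $l=3$ the first step is trivial. For $l=2$ we may assume that $\widetilde Y$ dominates the cover of $\MM_1(3)$ obtained by adjoining a cube root $w$ of $a_3$. This cover is $\Spec\Z_{(2)}[\mu,(\mu^3-27)^{-1}]$ with $\mu=a_1/w$. By \cite[Section 4]{MR09}, all forms on $\MM_0(3)$ of weight divisible by $8$ are permanent cycles. On $\widetilde Y/H_0$ the unit $w^8$ has cube $a_3^8$, so it is a permanent cycle by the Leibniz rule. Hence so is $\mu=a_1a_3^5w^{-16}$. Inductively, each differential restricts to a derivation on $H^0(\widetilde Y/H_0;\OO)=H^0(\widetilde Y;\OO)$ that kills $\mu$. It vanishes because this ring is \'etale over $\Z_{(2)}[\mu]$.

For the inductive step, let $Y'\to Y''$ be one of the resulting $C_l$-Galois covers, and assume the claim for $Y'$. Let $S'$ and $S''=(S')^{C_l}$ be the rings of functions. Their spectra are smooth curves over $\Z_{(l)}$, being finite quotients of $\widetilde Y$ \cite[Notes on Chapters 8 and 10]{KM85}. We have $\OO^{top}(Y'')=\OO^{top}(Y')^{hC_l}$. So the additive transfer and the multiplicative norm of this $E_\infty$-ring show that $\Tr(y)$ and $\Nm(y)$ lift for all $y\in S'$. It thus suffices to prove that the ring homomorphism
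\[\Nm\colon S'\to S''/\Tr(S')\]
is surjective.

The target is killed by $l$ and is supported on the images of the geometric points of $\Spec S'/l$ fixed by $C_l$. At such a point the automorphism group in $Y''$ is $l$ times as large as in $Y'$. By the choice of $H_0$, the point is supersingular. So the target is a finite product of rings $k[z]/z^e$ with $k$ a finite field, and $S'/l$ is totally ramified over $S''/l$ at each of these points. The image of $\Nm$ contains all $l$-th powers, hence the idempotents and the fields $k$. It also contains a uniformizer of each factor, namely the norm of a uniformizer. So $\Nm$ is surjective.
\end{proof}

\begin{defi}
A realization is \emph{admissible} if its restriction to $\MM$ is a retract of $h_*\OO^{top}$ for some finite \'etale $h\colon Y\to\MM$.
\end{defi}

\begin{lemma}\label{lem:shifts}
The modules listed in Theorem \ref{thm:top}(1) are admissible.
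\end{lemma}
\begin{proof}
Let $h\colon Y\to\MM$ be finite \'etale, and let $v\in\pi_{2cq}\OO^{top}(Y)$ be a unit, with $q$ prime to $l$. Let $Y'\to Y$ be the cover obtained by adjoining a $q$-th root of $v$ in $\omega^c$. This root is a permanent cycle by the Leibniz rule, so $\OO^{top}(Y')$ is $2c$-periodic. By the transfer, $\OO^{top}(Y)$ is a retract of it. Hence all $\Sigma^{2ci}h_*\OO^{top}$ are admissible.

Now use the units in $\pi_6TMF_1(3)$, $\pi_{48}TMF_0(3)$ and $\pi_{192}TMF$ for $l=2$, with $q=3$. For $l=3$ use those in $\pi_8TMF_1(2)$ and $\pi_{72}TMF$, with $q=4$. For $l>3$ use $\Delta$, with $q=12$.
\end{proof}

\begin{prop}\label{prop:full}
Let $\VV$ and $\WW$ be admissible realizations of $V$ and $W$. On $\MM$, every map $\alpha\colon V\to W$ is induced by a map $\VV\to\WW$. The same holds on $\MMb$ if $l$ is odd or if $V$ and $W$ are even.
\end{prop}
\begin{proof}
On $\MM$ we may assume that $\VV$ and $\WW$ come from finite \'etale covers $Y$ and $Y'$. The trace form makes $\VV$ self-dual, so $\Hom(\VV,\WW)\simeq\OO^{top}(Y\times_{\MM}Y')$. Now apply Proposition \ref{prop:edge}.

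The stack $\MMb$ is the union of $\MM$ and the locus $\mathcal N$ where $c_4c_6\neq0$. The latter is the product of an affine scheme with $BC_2$. By Mayer--Vietoris it suffices to show that $\alpha$ is realized on $\mathcal N$, and that its realization on $\mathcal N\cap\MM$ is unique up to homotopy. For odd $l$ this is clear, as there is no higher cohomology.

Let $l=2$, and consider \eqref{eq:dss} on $\mathcal N$ or on $\mathcal N\cap\MM$. The bundle $\sHom(V,W)$ corresponds to a projective module $M$ with trivial $C_2$-action, and $\omega$ to the sign representation. For $p>0$ the $E_2$-term is thus $M/2$ if $p\equiv q\bmod2$, and zero otherwise. Multiplication by $\eta$ is surjective from the line $p=0$ and bijective from the lines $p>0$.

The class $\eta$ detects the Hopf map, whose fourth power is zero. In the spectral sequence for $\OO^{top}$, the class $\eta^4$ can only be hit by $d_3$. So there is a form $v$ of weight $2$ with $d_3v=\eta^3$. Every $d_3$-cycle in \eqref{eq:dss} with $p\geq3$ has the form $\eta^3y$ with $d_3y=0$, and so equals $d_3(vy)$. Thus $E_4$ vanishes for $p\geq3$. The group with $(p,q)=(2,1)$ vanishes too, which gives uniqueness.

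The only obstruction on $\mathcal N$ is now $d_3\alpha\in M/2$. This group injects into its counterpart on $\mathcal N\cap\MM$, where $\alpha$ is realized. So $d_3\alpha=0$.
\end{proof}

\subsection{Decompositions}
\begin{proof}[Proof of Theorem \ref{thm:top}]
(1) Since $\omega^{12}$ is trivial on $\MM$, the listed modules realize the bundles of Theorem \ref{thm:open}. By Lemma \ref{lem:shifts} and Proposition \ref{prop:full}, the algebraic isomorphism is realized. Any map realizing it is an equivalence.

(2) Put $Tmf'=Tmf(\MMb')$ and regard $\delta$ as an element of $\pi_{-2s-1}Tmf'$. The locally projective bundles $P(-i)$ and $K_e$ are realized by
\[P(-i)^{top}=\Sigma^{2i}Tmf',\qquad K_e^{top}=\mathrm{cofib}\big(l^e\delta\colon\Sigma Tmf'\to\Sigma^{2s+2}Tmf'\big),\]
and all maps out of them are realized by \eqref{eq:dss}.

Let $V$ be any other summand. Choose one $X$ for which it occurs. By Proposition \ref{prop:full}, the corresponding idempotent of $\EE_X$ lifts to an endomorphism $e$ of $g_*\OO^{top}$. This module is the sum of the mapping telescopes of $e$ and $1-e$, so the first telescope is an admissible realization $V^{top}$ of $V$. By Proposition \ref{prop:full} it is unique up to equivalence, and every map $V\to\EE_X$ occurring in Theorem \ref{thm:compact} is realized, for every $X$. The sum of these maps is the required equivalence.
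\end{proof}

Uniqueness identifies several of these modules. We have $\OO^{top}(\MMb)=Tmf$ for the trivial bundle, $(P^+)^{top}=Tmf_0(3)$ and $F^{top}=Tmf_0(5)$. The modules $(\omega^{-3i})^{top}$ are locally free of rank one, hence invertible. Finally,
\[U^{top}=\mathrm{cofib}\big(\delta\colon\Sigma^{-1}Tmf\to\Sigma^{12}Tmf_1(2)\big),\]
since this cofiber splits on $\MM$ and is therefore admissible.

\begin{proof}[Proof of Corollary \ref{cor:conj}]
By the proofs of Theorems \ref{thm:open} and \ref{thm:top}, the orbits of $\Aut(E)$ on $\Sigma_X$ contribute the following summands.
\[\begin{array}{c|c|c}
\text{stabilizer}&l=3&l=2\\\hline
C_6&TMF\oplus\Sigma^{36}TMF&TMF_0(3)\\
C_4&TMF_1(2)&TMF_0(5)\\
C_2&TMF_1(2)\oplus\Sigma^4TMF_1(2)&\bigoplus_{i=0}^2\Sigma^{16i}TMF_0(3)
\end{array}\]
Lemma \ref{lem:orbits} and $|\Sigma_X|=d$ now give (1) and (2).

The hypothesis of (B) always holds, because $-1$ acts on $\omega$ by $-1$ and so $H^1(\MMb_0(n);\omega)$ vanishes $3$-locally. If $\varepsilon_3\leq2$, the conclusion holds by Theorems \ref{thm:compact} and \ref{thm:top}. Conversely, the conclusion implies that $\EE_X/3$ is a sum of bundles of rank at most $3$. If $\varepsilon_3>2$, this contradicts the Krull--Schmidt theorem, since $U/3$ is an indecomposable summand of rank $4$. Finally, $\varepsilon_3=\prod_{p\mid n}\big(1+\big(\frac{-3}{p}\big)\big)$ exceeds $2$ exactly for the stated $n$.
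\end{proof}

\end{document}
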